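\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[A short proof of a Garden of Eden theorem]{A short proof of the Garden of Eden theorem for weakly expansive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_f$ be the compact group dual to $\Z[\Gamma]/\Z[\Gamma]f$, where $\Gamma$ is a countable Abelian group and $f\in\Z[\Gamma]$ is weakly expansive. Ceccherini-Silberstein, Coornaert, and Li showed that, when $X_f$ is connected, a $\Gamma$-equivariant continuous self-map of $X_f$ is surjective exactly when it is injective on every homoclinicity class. We give a short proof whose only outside ingredient is the separation of points from closed subgroups by characters. The van Kampen lifting theorem, on which the original proof rests, is replaced by the fact that a countable connected metric space has at most one point. The same method yields the companion theorem for atoral polynomials.
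\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By a \emph{dynamical system} $(X,\alpha)$ we mean a continuous action $\alpha$ of a countable group $\Gamma$ on a compact metrizable space $X$. Its \emph{endomorphisms} are the $\Gamma$-equivariant continuous maps $X\to X$. Points $x,y\in X$ are \emph{homoclinic} when $d(\gamma x,\gamma y)\to0$ as $\gamma\to\infty$ (that is, as $\gamma$ leaves the finite subsets of $\Gamma$), where $d$ is any compatible metric. An endomorphism is \emph{pre-injective} when it never takes the same value at two distinct homoclinic points.

The system has the \emph{Moore-Myhill property} if its surjective endomorphisms are precisely its pre-injective ones. The Garden of Eden theorem of Moore \cite{moore} and Myhill \cite{myhill} says that full shifts over $\Z^d$ with finite alphabet have this property. Ceccherini-Silberstein, Mach\`{\i}, and Scarabotti \cite{CMS} proved the same over all countable amenable groups.

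We are concerned with \emph{algebraic} dynamical systems, in which $X$ is a compact metrizable Abelian group and $\Gamma$ acts by automorphisms. The homoclinicity classes are then the cosets of the \emph{homoclinic group}
\[
\Delta(X)\coloneqq\{x\in X:\gamma x\to0\text{ as }\gamma\to\infty\},
\]
as one sees by taking $d$ translation-invariant. Each $f$ in the integral group ring $\Z[\Gamma]$ defines such a system $(X_f,\alpha_f)$, where $X_f$ is the Pontryagin dual of $\Z[\Gamma]/\Z[\Gamma]f$. Write $\CC_0(\Gamma)$ for the space of real functions on $\Gamma$ that tend to $0$ at infinity. The ring $\Z[\Gamma]$ acts on it by convolution.

\begin{definition}[{\cite[Definition 1.1]{CCL}}]
\label{def:we}
An element $f\in\Z[\Gamma]$ is \emph{weakly expansive} if
\begin{enumerate}[{\rm (we-1)}]
\item the map $g\mapsto fg$ is injective on $\CC_0(\Gamma)$;
\item $f\omega=1_\Gamma$ for some $\omega\in\CC_0(\Gamma)$.
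\end{enumerate}
\end{definition}

This covers every $f$ for which $\alpha_f$ is expansive, as well as the harmonic models over $\Z^d$ with $d\geq3$ (see \cite[Section 3]{CCL}). Our purpose is to give a simpler proof of the following theorem of Ceccherini-Silberstein, Coornaert, and Li.

\begin{theorem}[{\cite[Theorem 1.2]{CCL}}]
\label{t:main}
If $\Gamma$ is a countable Abelian group, $f\in\Z[\Gamma]$ is weakly expansive, and $X_f$ is connected, then an endomorphism of $(X_f,\alpha_f)$ is surjective if and only if it is pre-injective.
\end{theorem}

The difficulty is that an endomorphism $\tau$ is not assumed to respect the group law, and one first has to show that it is affine. In \cite{CCL} this is done with Bhattacharya's equivariant version \cite[Theorem 1]{bhattacharya} of the van Kampen lifting theorem. That result writes $\tau$ as an affine map plus a term factoring through the vector space $\operatorname{Hom}(\widehat{X_f},\R)$. The extra term is then shown to vanish by means of a theory of homoclinically expansive actions.

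We replace all of this by one observation. For $h\in\Delta(X_f)$, the continuous map
\[
x\mapsto\tau(x+h)-\tau(x)
\]
sends the \emph{connected} space $X_f$ into the \emph{countable} set $\Delta(X_f)$, so it is constant. Since $\Delta(X_f)$ is dense, $\lambda\coloneqq\tau-\tau(0)$ is additive. The last step is also shortened. The module $\Delta(X_f)$ is generated by one point $z$, and surjectivity and pre-injectivity both amount to saying that $z$ and $\lambda(z)$ have the same annihilator. There is no need to determine $\lambda$ or to compare it with its dual map.

The second Garden of Eden theorem of \cite{CCL} is obtained in the same way. Put $\T\coloneqq\R/\Z$. For $f\in\Z[\Z^d]$, let $Z(f)\subset\T^d$ be the zero set of $f$, viewed as a trigonometric polynomial. An irreducible $f$ is \emph{atoral} \cite{LSV} if some element of $\Z[\Z^d]$ not divisible by $f$ vanishes on $Z(f)$. For $1\leq p<\infty$, the $p$-homoclinic group $\Delta^p(X_f)$ of \cite{chung-li} consists of the points of $X_f\subset\T^\Gamma$ that are reductions modulo $1$ of elements of $\ell^p(\Gamma)$, and $\Delta^\infty(X_f)\coloneqq\Delta(X_f)$. A map is \emph{$p$-pre-injective} if it is injective on each coset of $\Delta^p(X_f)$.

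\begin{theorem}[{\cite[Theorem 1.5]{CCL}}]
\label{t:atoral}
Suppose that $f\in\Z[\Z^d]$ is irreducible and atoral, and that $Z(f)$ lies in the image in $\T^d$ of $[0,1]^d\cap H$ for some finite union $H$ of hyperplanes of $\R^d$. For an endomorphism $\tau$ of $(X_f,\alpha_f)$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\tau$ is surjective;
\item $\tau$ is pre-injective;
\item $\tau$ is $p$-pre-injective for every $p\in[1,\infty]$;
\item $\tau$ is $1$-pre-injective.
\end{enumerate}
\end{theorem}

For Theorem~\ref{t:atoral} we quote the same two results of harmonic analysis as \cite{CCL}. Neither is used for Theorem~\ref{t:main}.

The expansive case of Theorem~\ref{t:main} was first proved in \cite{CC}, also on the basis of \cite{bhattacharya}. H.~Li \cite{hli} extended that case to amenable groups and dropped connectedness, but his theorem requires expansivity. The related rigidity theorems of \cite{BW,BCC} again go through van Kampen's theorem. We know of no proof of Theorem~\ref{t:main} in full generality other than the one in \cite{CCL}.

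Two of the ideas below are borrowed. The description of $\Delta(X_f)$ in Lemma~\ref{l:homoclinic} is due to Lind and Schmidt \cite[Lemma 4.5]{LS} for expansive $\Z^d$-actions and to \cite[Theorem 3.9]{CCL} in general; we prove it in full. The principle that a continuous cocycle with countably many values is constant on a connected space is familiar from topological orbit equivalence (see \cite{GPS,xli} for that subject). Our contribution is to apply it to the translation action of the homoclinic group, a use we have not found in the literature.

Section~\ref{s:background} fixes notation, Section~\ref{s:we} describes the homoclinic group, and Section~\ref{s:rigidity} shows that endomorphisms are affine. Theorems~\ref{t:main} and~\ref{t:atoral} are proved in Sections~\ref{s:proof} and~\ref{s:atoral}. In Section~\ref{s:remarks} we recover the rigidity statements of \cite{CCL}.

\section{Background material and preliminaries}
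\label{s:background}

Unless stated otherwise, $\Gamma$ is a countable Abelian group, so that $R\coloneqq\Z[\Gamma]$ is commutative.

\subsection{Convolution}
The formula $(rx)(\gamma)\coloneqq\sum_{\delta\in\Gamma}r_\delta\,x(\delta^{-1}\gamma)$ makes $\R^\Gamma$ and $\T^\Gamma$ into $R$-modules on which $\Gamma$ acts by the shift. Both $R$ and $\CC_0(\Gamma)$ are submodules of $\R^\Gamma$, and reduction modulo $1$ is an $R$-linear map $\pi\colon\R^\Gamma\to\T^\Gamma$. An integer-valued function tending to $0$ has finite support, so
\begin{equation}
\label{e:kernel}
\CC_0(\Gamma)\cap\ker\pi=R.
\end{equation}
Put $g^*(\gamma)\coloneqq g(\gamma^{-1})$. Since $(rg)^*=r^*g^*$, each of the conditions (we-1) and (we-2) passes from $f$ to $f^*$, with $\omega^*$ in place of $\omega$.

\subsection{Pontryagin duality}
The characters of $\T^\Gamma$ are the maps
\[
x\mapsto\langle s,x\rangle\coloneqq\sum_{\gamma\in\Gamma}s_\gamma x(\gamma)=(s^*x)(1_\Gamma),\qquad s\in R,
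\]
and for every point outside a closed subgroup there is a character that vanishes on the subgroup but not at the point (see \cite{morris}). As $\langle\gamma f,x\rangle=(f^*x)(\gamma)$, the dual of $R/Rf$ is the closed submodule
\[
X_f=\{x\in\T^\Gamma:f^*x=0\},
\]
and $\alpha_f$ is the shift. For $S\subset\T^\Gamma$, let $\Ann(S)\coloneqq\{r\in R:rx=0\text{ for all }x\in S\}$. By commutativity, $\Ann(Rx)=\Ann(x)$ for every $x\in\T^\Gamma$.

\begin{lemma}
\label{l:dense}
Let $Y\subset X$ be submodules of $\T^\Gamma$. Then $Y$ is dense in $X$ if and only if $\Ann(Y)=\Ann(X)$.
\end{lemma}

\begin{proof}
If $Y$ is dense, the annihilators agree because each $r\in R$ acts continuously. Otherwise, some character vanishes on $Y$ but not on $X$. Write it as $x\mapsto(rx)(1_\Gamma)$ with $r\in R$. Then $r\notin\Ann(X)$. However, $(ry)(\gamma)=(r\gamma^{-1}y)(1_\Gamma)=0$ for all $y\in Y$ and $\gamma\in\Gamma$, so $r\in\Ann(Y)$.
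\end{proof}

\subsection{The homoclinic group}
Convergence in $\T^\Gamma$ is coordinatewise, so $\gamma x\to0$ if and only if $x(\gamma)\to0$ as $\gamma\to\infty$. Lifting the coordinates to $[-1/2,1/2)$, we get
\begin{equation}
\label{e:delta}
\Delta(X_f)=X_f\cap\pi(\CC_0(\Gamma)).
\end{equation}

\section{Weakly expansive polynomials}
\label{s:we}

\begin{lemma}
\label{l:homoclinic}
Let $f\in R$ be weakly expansive and put $z\coloneqq\pi(\omega^*)$. Then $\Delta(X_f)=Rz$ and $\Ann(z)=\Ann(X_f)$. In particular, $\Delta(X_f)$ is countable and dense in $X_f$.
\end{lemma}

\begin{proof}
From $f^*\omega^*=1_\Gamma$ and \eqref{e:delta} we get $Rz\subset\Delta(X_f)$. Conversely, let $x=\pi(g)\in X_f$ with $g\in\CC_0(\Gamma)$. Then $r\coloneqq f^*g$ lies in $R$ by \eqref{e:kernel}, and $f^*(g-r\omega^*)=r-r=0$. By (we-1), $g=r\omega^*$, so $x=rz$.

If $r\in\Ann(z)$, then $s\coloneqq r\omega^*$ lies in $R$ by \eqref{e:kernel}, and therefore $r=f^*s$ annihilates $X_f$. Hence $\Ann(z)=\Ann(X_f)$, and $Rz$ is dense by Lemma~\ref{l:dense}.
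\end{proof}

\section{Topological rigidity}
\label{s:rigidity}

In the next statement the countable group $\Gamma$ need not be Abelian.

\begin{proposition}
\label{p:rigidity}
Let $(X,\alpha)$ and $(Y,\beta)$ be algebraic dynamical systems over $\Gamma$ such that $Y$ is connected, $\Delta(Y)$ is dense in $Y$, and $\Delta(X)$ is countable. If $\tau\colon Y\to X$ is continuous and $\Gamma$-equivariant, then $\lambda\coloneqq\tau-\tau(0)$ is $\Z[\Gamma]$-linear.
\end{proposition}

\begin{proof}
Being equivariant and uniformly continuous, $\tau$ sends homoclinic pairs to homoclinic pairs. So, for fixed $h\in\Delta(Y)$, the continuous map $y\mapsto\tau(y+h)-\tau(y)$ takes its values in $\Delta(X)$. Its image is a countable connected metric space. Such a space is a single point, since the distances from any one of its points form a countable interval of $\R$. Comparing the values at $y$ and at $0$ gives
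\[
\lambda(y+h)=\lambda(y)+\lambda(h)\qquad\text{for all }y\in Y,\ h\in\Delta(Y).
\]
By density and continuity, this holds for all $h\in Y$. Finally, $\lambda$ is equivariant because $\tau(0)$ is fixed by $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\tau$ be an endomorphism of $(X_f,\alpha_f)$. By Lemma~\ref{l:homoclinic}, the group $\Delta(X_f)=Rz$ is countable and dense, so $\lambda\coloneqq\tau-\tau(0)$ is $R$-linear by Proposition~\ref{p:rigidity}. The compact set $\lambda(X_f)$ is then the closure of $\lambda(Rz)=R\lambda(z)$. Therefore
\begin{align*}
\tau\text{ is surjective}
&\iff R\lambda(z)\text{ is dense in }X_f\\
&\iff \Ann(\lambda(z))=\Ann(z)&&\text{(Lemmas \ref{l:dense} and \ref{l:homoclinic})}\\
&\iff \lambda\text{ is injective on }Rz&&\text{(as $r\lambda(z)=\lambda(rz)$)}\\
&\iff \tau\text{ is pre-injective}&&\text{(as $\tau(x)-\tau(y)=\lambda(x-y)$).}
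\end{align*}
This proves the theorem.
\end{proof}

\section{Atoral polynomials and proof of Theorem~\ref{t:atoral}}
\label{s:atoral}

With a few more lines, condition (we-2) can be weakened to density of the homoclinic group. Under the hypotheses below, the implication (a)$\Rightarrow$(b) is \cite[Corollary 5.1]{CCL}.

\begin{proposition}
\label{p:general}
Suppose that $f\in R$ satisfies {\rm (we-1)}, that $X_f$ is connected, and that some submodule $D\subset\Delta(X_f)$ is dense in $X_f$. For an endomorphism $\tau$ of $(X_f,\alpha_f)$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\tau$ is surjective;
\item $\tau$ is pre-injective;
\item $\tau$ is injective on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $x\in\Delta(X_f)$, choose $g_x\in\CC_0(\Gamma)$ with $\pi(g_x)=x$. Then $r_x\coloneqq f^*g_x$ lies in $R$ by \eqref{e:kernel}, and it determines $x$ by (we-1). Thus $\Delta(X_f)$ is countable, and $\lambda\coloneqq\tau-\tau(0)$ is $R$-linear by Proposition~\ref{p:rigidity}.

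(a)$\Rightarrow$(b). For $x,y\in\Delta(X_f)$ we have $f^*(r_xg_y-r_yg_x)=0$, so $r_xy=r_yx$ by (we-1). Suppose that $\lambda(x)=0$. Then $r_x\lambda(y)=r_y\lambda(x)=0$ for all $y\in\Delta(X_f)$. By density, $r_x$ annihilates $\lambda(X_f)=X_f$. In particular, $\langle r_x^*,\cdot\rangle$ vanishes on $X_f$. The characters of $R/Rf$ separate its points, so $r_x^*\in Rf$, that is, $r_x=f^*s$ with $s\in R$. Now (we-1) gives $g_x=s$, whence $x=0$.

(b)$\Rightarrow$(c). This holds because $D\subset\Delta(X_f)$.

(c)$\Rightarrow$(a). The modules $D$ and $\lambda(D)$ are isomorphic, so $\Ann(\lambda(D))=\Ann(D)=\Ann(X_f)$. By Lemma~\ref{l:dense}, $\lambda(D)$ is dense in $X_f$. Hence the compact set $\lambda(X_f)$ is all of $X_f$.
\end{proof}

We use the following two published results about $f\in\Z[\Z^d]$.
\begin{enumerate}[{\rm (1)}]
\item (Linnell and Puls \cite[Theorem 2.2]{LP}.) If $Z(f)$ satisfies the hyperplane condition of Theorem~\ref{t:atoral}, then $fg\neq0$ for every nonzero $g\in\CC_0(\Z^d)$.
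\item (Lind, Schmidt, and Verbitskiy \cite[Theorem 3.2]{LSV}.) If $f$ is irreducible and atoral, then $\Delta^1(X_f)$ is dense in $X_f$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:atoral}]
If $f$ is a prime number times a unit, then $X_f$ is a full shift with finite alphabet, every $\Delta^p(X_f)$ is the group of finitely supported configurations, and the statement is the classical theorem of Moore and Myhill.

Otherwise, $f$ is a prime element of the factorial ring $R$ that divides no nonzero integer. So $R/Rf$ is torsion-free as an Abelian group, and its dual $X_f$ is connected. By (1) and (2), Proposition~\ref{p:general} applies with $D=\Delta^1(X_f)$ and gives (d)$\Rightarrow$(a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) hold because $\Delta^p(X_f)\subset\Delta(X_f)$ for all $p$.
\end{proof}

\section{Concluding remarks}
\label{s:remarks}

\subsection{The form of the endomorphisms}
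In the setting of Theorem~\ref{t:main}, the point $\lambda(z)$ is homoclinic to $0$, so $\lambda(z)=rz$ for some $r\in R$. By linearity and density, $\tau(x)=rx+\tau(0)$ for all $x\in X_f$. This is the description of the endomorphisms given in \cite[Corollary 4.4]{CCL}.

\subsection{Homoclinically expansive actions}
The rigidity theorem \cite[Theorem 4.3]{CCL} has the hypotheses of Proposition~\ref{p:rigidity}, except that countability of $\Delta(X)$ is replaced by \emph{homoclinic expansivity}: there is $\varepsilon>0$ such that any two distinct homoclinic points $x,y$ satisfy $d(\gamma x,\gamma y)>\varepsilon$ for some $\gamma\in\Gamma$.

This condition implies countability, by the usual argument for expansive actions (cf.\ \cite{LS}). Indeed, $\Delta(X)$ is the union, over the finite subsets $F\subset\Gamma$, of the sets
\[
\Delta_F\coloneqq\{x\in\Delta(X):d(\gamma x,0)\leq\varepsilon/2\text{ for all }\gamma\notin F\}.
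\]
Distinct points $x,y\in\Delta_F$ satisfy $d(\gamma x,\gamma y)>\varepsilon$ for some $\gamma\in F$, so $\Delta_F$ is finite by compactness of $X$. Thus Proposition~\ref{p:rigidity} also contains that theorem, for every countable acting group.

\end{document}
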